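\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qlbar}{\overline{\Q}_l}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\iso}{\stackrel{\sim}{\rightarrow}}
\newcommand{\semis}{\mathrm{ss}}
\newcommand{\Fsemis}{\textup{F-ss}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Std}{\mathrm{Std}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}

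\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Local-global compatibility for $l=p$ by linear approximation.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem of Barnet-Lamb, Gee, Geraghty and Taylor on local-global compatibility at the places above $l$ for essentially (conjugate) self-dual automorphic Galois representations. We deduce it from the Iwahori-spherical, Shin-regular case without using potential automorphy, eigenvarieties or pseudo-representations. The main tool is a linear estimate for traces of Frobenius on semistable representations.
\end{abstract}

\maketitle

\section*{Introduction.}

The aim of this note is a simpler proof of the following theorem of Barnet-Lamb, Gee, Geraghty and Taylor \cite{II} (see Theorem \ref{main} and Corollary \ref{real}).

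\begin{ithm}\label{A}
Let $(\Pi,\chi)$ be a regular algebraic, essentially (conjugate) self-dual, cuspidal automorphic representation of $GL_m(\A_F)$, where $F$ is imaginary CM or totally real. For every $\imath:\Qlbar\iso\C$ and every place $v|l$ of $F$ we have
\[ \imath\WD(r_{l,\imath}(\Pi)|_{G_{F_v}})^{\Fsemis}\prec\rec(\Pi_v\otimes|\det|^{(1-m)/2}). \]
In particular the two sides have the same semisimplification. They are isomorphic when the weight of $\Pi$ is Shin-regular.
\end{ithm}

The relation $\prec$, which compares monodromy operators, is recalled with the rest of the terminology in Section \ref{s:reps}.

The proof in \cite{II} starts from the main theorem of \cite{I}, which treats the case in which the weight is Shin-regular and $\Pi_v$ has an Iwahori-fixed vector. It then has two stages. The first is a non-Galois base change. This requires an irreducible Galois representation, which is supplied for sufficiently regular weights by a consequence of the potential automorphy theorems of \cite{BLGGT}. The second stage is interpolation on an eigenvariety. It involves a pseudo-representation, a modification of the eigenvariety over which this becomes a representation, the theorems of Sen and Berger--Colmez on families, and special idempotents which control the monodromy. Later work builds on Theorem \ref{A}. Caraiani \cite{Car} determined the monodromy operator in the remaining weights, a result which we do not reprove. A'Campo, Hevesi, Thorne and Whitmore \cite{AHTW} removed the self-duality hypothesis from the first assertion, using congruences with conjugate self-dual forms and potentially semistable pseudodeformation rings.

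We have the same starting point as \cite{II}: the theorem of \cite{I}, and the existence and de Rham property of $r_{l,\imath}(\Pi)$, without which Theorem \ref{A} cannot be stated. We also use base change and the Bernstein centre, as \cite{II} does. But we use neither the irreducibility theorem nor any of the tools just listed for the second stage. The one substantial result which we quote in their place is Kisin's construction of the Breuil--Kisin module of a lattice in a semistable representation \cite{Kis06}.

Here is the argument. If $\Pi$ is supercuspidal somewhere, the irreducibility needed for non-Galois base change is automatic, and in Shin-regular weight the theorem follows quickly from \cite{I} (Section \ref{s:sc}). In general we transfer $\Pi$ to a definite unitary group. There we approximate a vector of it, in the $l$-adic supremum norm, by \emph{sums} of eigenforms which have Shin-regular weight and are supercuspidal at a second place above $l$ (Section \ref{s:gen}). Then $\tr r_{l,\imath}(\Pi)$ is uniformly close to a linear combination of traces of representations for which the theorem is known. We have no control on the number of terms or on the coefficients, and we need none. Indeed, for semistable representations $V_i$ of $G_K$ with Hodge--Tate numbers in a fixed interval, we show in Section \ref{s:trace} that
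\[ \Bigl|\sum_i b_i\tr(\Frob_K|\WD(V_i))\Bigr|\le C\sup_{g\in G_K}\Bigl|\sum_i b_i\tr(g|V_i)\Bigr|, \]
where $C$ depends only on $K$ and the interval. This gives compatibility up to semisimplification. The assertions about monodromy then follow by linear algebra, from the genericity of $\Pi_v$ and from \cite{I}.

Several of these ideas are borrowed. Section \ref{s:sc} is the base change argument of \cite[\S2]{II}, which derives from \cite{Kis08} and \cite{Ski}, run with a supercuspidal place as in Harris's descent \cite{Har}. Congruences with forms that are supercuspidal above $l$ are due to Scholze \cite[\S7]{Sch}, Emerton--Pa\v{s}k\=unas \cite{EP} and Fintzen--Shin \cite{FS}; in \cite{FS} and its appendix by Pa\v{s}k\=unas they are used to reconstruct $r_{l,\imath}(\Pi)$. The version we need is easy, and we prove it directly. The closest precedent for Section \ref{s:trace} is Liu's use of lattices in $D_{\st}$ to prove compatibility for Hilbert modular forms \cite{Liu12}. Lemma \ref{ideal} and its proof are essentially those of Gabber and Li \cite[\S2.2]{GL}. That $\prec$ follows from the semisimplified statement is also observed in \cite{AHTW}. What is new here, as far as we know, is the linear estimate and its use in place of families of Galois representations.

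\subsection*{Notation and terminology.}

Our normalizations are those of \cite{II}. For a field $K$ we write $G_K$ for its absolute Galois group. If $K$ is a finite extension of $\Q_p$, then $W_K\supset I_K$ are its Weil and inertia groups, and $\Frob_K$ is the geometric Frobenius, which corresponds to uniformizers under class field theory. An element of $W_K$ has \emph{degree} $d$ if it lifts $\Frob_K^d$.

For a Weil--Deligne representation $\rho=(V,r,N)$ we put $\rho^{\semis}=(V,r^{\semis},0)$, and write $\rho^{\Fsemis}$ for its Frobenius semisimplification. The latter is a direct sum of indecomposables $\Sp_n(s)=s\oplus s|\cdot|\oplus\dots\oplus s|\cdot|^{n-1}$, where $s$ is irreducible and $N$ maps each summand but the last isomorphically to the next. We call $\{s,\dots,s|\cdot|^{n-1}\}$ the \emph{segment} of $\Sp_n(s)$. We write $\rec$ for the local Langlands correspondence of \cite{HT}, and for an irreducible smooth representation $\pi$ of $GL_m(K)$ we abbreviate
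\[ \rec^T(\pi)=\rec(\pi\otimes|\det|^{(1-m)/2}). \]
Recall that $\pi$ has an Iwahori-fixed vector if and only if $I_K$ acts trivially on $\rec(\pi)$.

We write $\WD(V)$ for the Weil--Deligne representation of an $l$-adic representation $V$ of $G_K$, assumed de Rham if $l=p$. Its formation commutes with restriction to finite extensions of $K$. When $l=p$, the representation $V$ is semistable if and only if $I_K$ acts trivially on $\WD(V)$. We use the covariant functor $D_{\st}(V)=(B_{\st}\otimes_{\Q_l}V)^{G_K}$, and the cyclotomic character $\epsilon_l$ has Hodge--Tate number $-1$.

If $F$ is an imaginary CM field, $F^+$ is its maximal totally real subfield and $c$ is its complex conjugation. We call a finite place of $F$ \emph{split} if it is split over $F^+$.

\section{Automorphic Galois representations}\label{s:reps}

Let $F$ be imaginary CM, or totally real (in which case $F^+=F$ and $c=1$). A cuspidal automorphic representation $\Pi$ of $GL_m(\A_F)$ is regular algebraic of \emph{weight} $a=(a_{\tau,1}\ge\dots\ge a_{\tau,m})_{\tau:F\hookrightarrow\C}$ if $\Pi_\infty$ has the infinitesimal character of the dual of the algebraic representation of highest weight $a$. Suppose in addition that
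\[ \Pi^c\cong\Pi^\vee\otimes(\chi\circ\mathbf{N}_{F/F^+}\circ\det) \]
for a Hecke character $\chi$ of $F^+$ with $\chi_y(-1)$ independent of $y|\infty$. Then $(\Pi,\chi)$ is called \emph{RAECSDC} in the CM case and \emph{RAESDC} in the totally real case. In the CM case with $\chi=1$, we call $\Pi$ \emph{RACSDC}. The weight $a$ is \emph{Shin-regular} if $m$ is odd, or if $a_{\tau,i}>a_{\tau,i+1}$ for some $\tau$ and some odd $i$.

We take the following two theorems as known.

\begin{thm}[{\cite{CH}; see \cite[Theorems 1.1 and 1.2]{BLGHT}}]\label{exist}
Let $(\Pi,\chi)$ be RAECSDC or RAESDC of weight $a$. For each prime $l$ and each $\imath:\Qlbar\iso\C$ there is a continuous semisimple representation $r=r_{l,\imath}(\Pi):G_F\to GL_m(\Qlbar)$, unramified almost everywhere, with the following properties.
\begin{enumerate}
\item For $w\nmid l$ we have $\imath\WD(r|_{G_{F_w}})^{\semis}\cong\rec^T(\Pi_w)^{\semis}$.
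\item It is de Rham above $l$, and its Hodge--Tate numbers with respect to $\tau:F\hookrightarrow\Qlbar$ are the $a_{\imath\tau,i}+m-i$.
\item If $\Pi$ is RACSDC then $r^c\cong r^\vee\otimes\epsilon_l^{1-m}$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{I}}]\label{iwahori}
Let $m\ge2$, and let $\Pi$ be RACSDC of Shin-regular weight. If $v|l$ and $\Pi_v$ has a non-zero Iwahori-fixed vector, then $\imath\WD(r_{l,\imath}(\Pi)|_{G_{F_v}})^{\Fsemis}\cong\rec^T(\Pi_v)$.
\end{thm}

Soluble base change \cite{AC} corresponds to restriction both for $r_{l,\imath}$ and for $\rec$ \cite[Lemma VII.2.6]{HT}. It takes the weight $a$ to $(a_{\tau|_F})_\tau$, and so preserves Shin-regularity. We use it in the following standard form.

\begin{lem}\label{bc}
\begin{enumerate}
\item Let $\Pi$ be RACSDC over $F$. For each $y$ in a finite set of finite places of $F^+$, let $L_y/F^+_y$ be a finite Galois extension. There is a totally real soluble Galois extension $F_1^+/F^+$, with completions $L_y$ above these places, such that the base change of $\Pi$ to $F_1=FF_1^+$ is cuspidal, and hence RACSDC.
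\item Let $F_1/M$ be a soluble Galois extension of imaginary CM fields, and let $r:G_M\to GL_m(\Qlbar)$ be continuous with $r^c\cong r^\vee\otimes\epsilon_l^{1-m}$. If $r|_{G_{F_1}}$ is irreducible and is attached to a RACSDC representation, then $r$ is attached to a RACSDC representation.
\end{enumerate}
\end{lem}

\begin{proof}
Part (2) is \cite[Lemma 1.4]{BLGHT}. For (1), put $r=r_{l,\imath}(\Pi)$, and choose a finite Galois extension $D/F^+$ containing $F$ such that $\tr r$ has no zero on $G_D$. By \cite[Lemma 4.1.2]{CHT} there is a totally real soluble Galois extension $F_1^+/F^+$ which has the given completions and is linearly disjoint from $D$. Write $F_1/F$ as a tower of cyclic extensions of prime degree. If cuspidality were lost at a step $M'/M$, then $r|_{G_M}$ would be isomorphic to its twist by a non-trivial character of $\Gal(M'/M)$. So $\tr r$ would vanish on $G_M\setminus G_{M'}$. But this set meets $G_D$.
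\end{proof}

Let $\rho$ be a Frobenius semisimple Weil--Deligne representation, and let $\omega$ be a class of irreducible representations of $W_K$ modulo unramified twist. Let $m_1(\rho,\omega)\ge m_2(\rho,\omega)\ge\cdots$ be the lengths of the segments of $\rho$ which lie in $\omega$, followed by zeros. One writes $\rho\prec\rho'$ if $\rho^{\semis}\cong(\rho')^{\semis}$ and
\[ \sum_{j\le i}m_j(\rho,\omega)\le\sum_{j\le i}m_j(\rho',\omega)\quad\text{for all $\omega$ and $i$}. \]

\begin{thm}\label{main}
Let $F$ be imaginary CM and let $(\Pi,\chi)$ be RAECSDC. For every $\imath:\Qlbar\iso\C$ and every place $v|l$ of $F$ we have
\[ \imath\WD(r_{l,\imath}(\Pi)|_{G_{F_v}})^{\Fsemis}\prec\rec^T(\Pi_v), \]
and the two sides are isomorphic if the weight of $\Pi$ is Shin-regular.
\end{thm}

\begin{cor}\label{real}
The same holds if $F$ is totally real and $(\Pi,\chi)$ is RAESDC.
\end{cor}

\begin{proof}
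Take a totally imaginary quadratic extension of $F$ in which $v$ splits, and which ramifies at some finite place where $\Pi$ is unramified. The base change of $\Pi$ is then cuspidal, and Theorem \ref{main} applies to it.
\end{proof}

For algebraic Hecke characters, compatibility above $l$ is a standard consequence of class field theory. This settles the case $m=1$, and shows that Theorem \ref{main} is insensitive to twisting by such characters. By \cite[Lemma 4.1.4]{CHT}, some such twist of $\Pi$ is RACSDC. \emph{From now on $F$ is imaginary CM, $m\ge2$ and $\Pi$ is RACSDC.}

\section{The supercuspidal, Shin-regular case}\label{s:sc}

We begin with the case in which non-Galois base change is available for a local reason.

\begin{thm}\label{sc}
Let $\Pi$ have Shin-regular weight, and let $v|l$ be a split place of $F$. Suppose that $\Pi_u$ is supercuspidal for some finite place $u\ne v,v^c$. Then
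\[ \imath\WD(r_{l,\imath}(\Pi)|_{G_{F_v}})^{\semis}\cong\rec^T(\Pi_v)^{\semis}. \]
\end{thm}

The following well-known facts will be used both here and in Section \ref{s:gen}. For the first, compare \cite[Lemma 1]{Sai}.

\begin{lem}\label{weil}
Let $K/\Q_l$ be a finite extension.
\begin{enumerate}
\item A semisimple representation of $W_K$ in characteristic $0$ is determined by the traces of the elements of positive degree.
\item Let $\sigma\in W_K$ have degree $d>0$, and let $J\subset I_K$ be an open subgroup. There is a finite extension $K'/K$ such that $I_{K'}\subset J$ and $\sigma$ is a lift of $\Frob_{K'}$ in $W_{K'}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\Phi$ have degree $1$. On the direct sum of two given representations, $\Phi^{-n}$ is a polynomial in $\Phi$. Taking $n$ large, we see that any $\tau=\tau\Phi^n\Phi^{-n}$ acts as a linear combination of elements of positive degree.

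(2) The closure $H$ of $\sigma^{\Z}$ in $G_K$ meets $I_K$ trivially, since multiplication by $d$ is injective on $\widehat{\Z}$. As $I_K\setminus J$ is compact, it is disjoint from some open subgroup containing $H$. Let $G_{K'}$ be the intersection of this subgroup with the preimage of $d\widehat{\Z}\subset\widehat{\Z}=G_K/I_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sc}]
Let $\sigma\in W_{F_v}$ have positive degree. Choose $K'/F_v$ as in Lemma \ref{weil}(2), with $I_{K'}$ acting trivially on $\rec(\Pi_v)$, and let $L/F_v$ be its Galois closure. As $v$ is split, Lemma \ref{bc}(1) gives a soluble Galois CM extension $F_1/F$ which has completion $L$ above $v$, in which $u$ splits completely, and over which $\Pi$ stays cuspidal. Let $M$ be the fixed field of $\Gal(L/K')\subset\Gal(F_1/F)$. This is an imaginary CM field with a place $w|v$ such that $M_w=K'$.

Choose a prime $p$ below neither $u$ nor $v$, and $\imath':\overline{\Q}_p\iso\C$. By Theorem \ref{exist}(1), $r_{p,\imath'}(\Pi)$ is irreducible on $G_{F_u}$, and hence on $G_{F_1}$. Lemma \ref{bc}(2) therefore gives a RACSDC representation $\Pi_M$ over $M$ with $r_{p,\imath'}(\Pi_M)\cong r_{p,\imath'}(\Pi)|_{G_M}$. From Theorem \ref{exist} we read off the following.
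\begin{itemize}
\item The weight of $\Pi_M$ is Shin-regular.
\item $\rec^T(\Pi_{M,w})^{\semis}\cong\rec^T(\Pi_v)^{\semis}|_{W_{K'}}$. In particular $\Pi_{M,w}$ has an Iwahori-fixed vector.
\item $r_{l,\imath}(\Pi_M)\cong r_{l,\imath}(\Pi)|_{G_M}$, since the traces of almost all Frobenius elements agree.
\end{itemize}
By Theorem \ref{iwahori} applied to $\Pi_M$ at $w$, the element $\sigma\in W_{K'}$ has the same trace on $\imath\WD(r_{l,\imath}(\Pi)|_{G_{F_v}})$ as on $\rec^T(\Pi_v)$. We conclude by Lemma \ref{weil}(1).
\end{proof}

\section{Traces of semistable representations}\label{s:trace}

This section is purely local. Let $K/\Q_l$ be a finite extension, with ramification index $e$ and residue field $k$ of cardinality $l^f$. Let $|\cdot|$ denote the $l$-adic absolute value on $\Qlbar$.

\begin{prop}\label{bound}
Fix integers $h_0\le h$. There is a constant $C=C(K,h_0,h)$ with the following property. For any finite collection of semistable $\Qlbar$-representations $V_i$ of $G_K$ with all Hodge--Tate numbers in $[h_0,h]$, and any $b_i\in\Qlbar$,
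\[ \Bigl|\sum_i b_i\tr(\Frob_K|\WD(V_i))\Bigr|\le C\sup_{g\in G_K}\Bigl|\sum_i b_i\tr(g|V_i)\Bigr|. \]
\end{prop}

We will find a single element of $\Z_l[G_K]$ whose trace on each $V_i$ is a fixed multiple of the trace of Frobenius.

Let $\gS=W(k)[[x]]$, and let $\varphi:\gS\to\gS$ be the finite flat map which extends the Frobenius of $W(k)$ and sends $x$ to $x^l$. Let $E\in\gS$ be the Eisenstein polynomial of a uniformizer of $K$. Let $B$ be the completed strict henselization of $\gS_{(l)}$, usually written $\cO_{\widehat{\mathcal{E}^{\mathrm{ur}}}}$. It is a flat $\gS$-algebra and a discrete valuation ring with uniformizer $l$.

\begin{thm}[Kisin]\label{kisin}
There is an additive functor $T\mapsto\gM(T)$, from $G_K$-stable $\Z_l$-lattices in semistable representations with Hodge--Tate numbers in $[0,h]$, to finite free $\gS$-modules $\gM$ with a $\varphi$-semilinear endomorphism $\varphi$ whose linearization $\varphi^*\gM\to\gM$ is injective with cokernel killed by $E^h$. There are natural isomorphisms
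\[ B\otimes_{\gS}\gM(T)\cong B\otimes_{\Z_l}T,\qquad (\gM(T)/x\gM(T))[1/l]\cong D_{\st}(T[1/l]), \]
of $B$-modules and of $\varphi$-modules respectively.
\end{thm}

See \cite[1.3.15, 2.1.4, 2.1.5, 2.1.12 and 2.1.15]{Kis06}, and also the summary in \cite[\S\S2 and 4]{Liu18}. These references use the contravariant functor, which we have composed with duality. There is no restriction on $l$, $K$ or $h$.

\begin{lem}[{cf.\ \cite[\S2.2]{GL}}]\label{ideal}
There is an integer $\kappa=\kappa(l,e,h)\ge0$ with the following property. Every ideal $I\subset\gS$ with $I\not\subset l\gS$ and $E^hI\subset\varphi(I)\gS$ contains a series whose constant term divides $l^\kappa$.
\end{lem}

\begin{proof}
For $s>0$ consider the Gauss valuation $\nu_s(\sum a_ix^i)=\min_i(\ord_l a_i+is)$, and put $\mu(s)=\min_{a\in I}\nu_s(a)$. The first hypothesis gives $\mu(s)\to0$ as $s\to0$. Since $\nu_s\circ\varphi=\nu_{ls}$, the second gives
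\[ \mu(ls)\le\mu(s)+h\nu_s(E)=\mu(s)+h\min(1,es). \]
Summing over $s=l^j$ for $-\infty<j<n$, we get $\mu(l^n)\le h(n+e)$ for all $n\ge0$. Fix $n$ such that $\kappa:=h(n+e)<l^n$. Some $a\in I$ has $\nu_{l^n}(a)\le\kappa$. Its non-constant terms have valuation at least $l^n$, so $\ord_l a(0)\le\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bound}]
Twisting every $V_i$ by $\epsilon_l^{h_0}$ leaves the supremum unchanged and multiplies the left side by a constant. So we may assume that $h_0=0$. We may also regard the $V_i$ as vector spaces over one finite extension $L/\Q_l$, and take traces over $L$.

Let $\Lambda$ be the image of $\Z_l[G_K]$ in $\prod_i\End_L(V_i)$. This ring is finite and free over $\Z_l$. Under left multiplication by $G_K$, it is a lattice in a subrepresentation of $\bigoplus_iV_i^{\oplus\dim V_i}$. So we can form $\gM=\gM(\Lambda)$ and $D=\gM/x\gM$. By functoriality $\Lambda$ acts on these on the right, commuting with $\varphi$. For a finitely generated left $\Lambda[1/l]$-module $V$, the natural $\varphi$-equivariant map
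\begin{equation}\label{tensor}
D\otimes_\Lambda V=D_{\st}(\Lambda[1/l])\otimes_\Lambda V\longrightarrow D_{\st}(V)
\end{equation}
is an isomorphism. Indeed, this is true for free modules, and both sides are right exact because all such $V$ are semistable.

We claim that multiplication by $l^\kappa$ on $D$ factors through a finite free $\Lambda$-module. For a commutative Noetherian $\Z_l$-algebra $R$ and a finitely generated right $R\otimes_{\Z_l}\Lambda$-module $Q$, put
\[ I(Q)=\{a\in R: a\cdot\mathrm{id}_Q\text{ factors through a finite free $R\otimes\Lambda$-module}\}. \]
If $P\to Q$ is a surjection from a finite free module, then $I(Q)$ is the annihilator of the class of $\mathrm{id}_Q$ in the cokernel of $\Hom_{R\otimes\Lambda}(Q,P)\to\End_{R\otimes\Lambda}(Q)$. So $I(Q)$ is an ideal, and its formation commutes with flat extension of $R$. Let $I=I(\gM)\subset\gS$. We check the two hypotheses of Lemma \ref{ideal}.
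\begin{itemize}
\item The module $B\otimes_{\gS}\gM\cong B\otimes\Lambda$ is free over $B\otimes\Lambda$. So $IB=B$, and $I\not\subset l\gS$.
\item Multiplication by $E^h$ on $\varphi^*\gM$ factors $\gS\otimes\Lambda$-linearly through $\gM$. So $E^hI\subset I(\varphi^*\gM)=\varphi(I)\gS$.
\end{itemize}
Apply the lemma and reduce modulo $x$. We find that $l^\kappa\cdot\mathrm{id}_D$ factors through a finite free $W(k)\otimes\Lambda$-module. Such a module is finite free over $\Lambda$, and the claim follows.

Choose $\Lambda$-linear maps $\alpha:D\to\Lambda^n$ and $\beta:\Lambda^n\to D$ with $\beta\alpha=l^\kappa$. Let $\lambda\in\Lambda$ be the sum of the diagonal entries of the matrix of $\alpha\varphi^f\beta$. Tensoring with $V_i$ and using \eqref{tensor}, we get
\[ \tr(\lambda|V_i)=\tr(\alpha\varphi^f\beta\,|\,V_i^n)=l^\kappa\tr(\varphi^f|D_{\st}(V_i))=l^\kappa f\tr(\Frob_K|\WD(V_i)). \]
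The last equality holds because $D_{\st}(V_i)\otimes_L\Qlbar$ is a sum of $f$ copies of $\WD(V_i)$, one for each embedding of $W(k)$, with $\Frob_K$ acting as $\varphi^f$. Now multiply by $b_i$ and sum over $i$. As $\lambda$ is a $\Z_l$-linear combination of elements of $G_K$, the proposition holds with $C=|l^\kappa f|^{-1}$.
\end{proof}

\section{The general case}\label{s:gen}

We now remove the hypotheses of Theorem \ref{sc}.

\begin{thm}\label{ss}
For every RACSDC representation $\Pi$ and every place $v|l$ of $F$,
\[ \imath\WD(r_{l,\imath}(\Pi)|_{G_{F_v}})^{\semis}\cong\rec^T(\Pi_v)^{\semis}. \]
\end{thm}

Let us first see that this is enough.

\begin{proof}[Proof of Theorem \ref{main}, given Theorem \ref{ss}]
Write $\rho=(V,r,N)$ and $\rho'=(V,r,N')$ for the left and right sides in Theorem \ref{main}; by Theorem \ref{ss} we may take the same $(V,r)$ in both. For an irreducible $s$ put $V_s=\Hom_{W_{F_v}}(s,V)$. The monodromy operators map $V_s$ to $V_{s|\cdot|}$. We claim that for all $n\ge0$
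\begin{equation}\label{ranks}
\rk(N^n|V_s)\le\min_{0\le j\le n}\dim V_{s|\cdot|^j}=\rk((N')^n|V_s).
\end{equation}
The inequality is clear. The rank on the right is the number of segments of $\rho'$ which contain $\Delta=\{s,\dots,s|\cdot|^n\}$. So the equality says that the other segments of $\rho'$ do not cover $\Delta$. Now $\Pi_v$ is generic, as $\Pi$ is cuspidal, so two segments of $\rho'$ which overlap or abut are nested \cite[Theorem 9.7]{Zel}. If the other segments covered $\Delta$, one of them would therefore contain it, which is absurd.

Summing \eqref{ranks} over the $s$ in a class $\omega$ gives
\[ \sum_j\max(m_j-n,0)\le\sum_j\max(m'_j-n,0), \]
where $m_j=m_j(\rho,\omega)$ and $m'_j=m_j(\rho',\omega)$. Take $n=m'_i$ and add $in$ to both sides. The left side is then at least $m_1+\dots+m_i$, and the right side is $m'_1+\dots+m'_i$. Thus $\rho\prec\rho'$.

Suppose that the weight is Shin-regular. By Lemma \ref{bc}(1), some RACSDC base change of $\Pi$ has Iwahori-fixed vectors above $v$. By Theorem \ref{iwahori}, $\rho$ and $\rho'$ become isomorphic over a finite extension of $F_v$. So $N^n$ and $(N')^n$ have the same rank on $V$, and \eqref{ranks} is an equality for all $s$ and $n$. In other words, each $\Delta$ is contained in as many segments of $\rho$ as of $\rho'$. By descending induction on the length, the two have the same segments with the same multiplicities. Hence $\rho\cong\rho'$.
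\end{proof}

To prove Theorem \ref{ss} we need characters which are congruent to $1$ and which detect supercuspidal representations. The following ones are classical (cf.\ \cite{Cay}). Let $K/\Q_l$ be finite, with uniformizer $\varpi$ and residue field $k$. Fix a non-trivial character $\psi:k\to\mu_l$, and a matrix $\gamma\in M_m(k)$ with irreducible characteristic polynomial. For $n\ge1$ define a character $\theta_n$ of $H_n=1+\varpi^nM_m(\cO_K)$ by
\[ \theta_n(1+\varpi^ny)=\psi(\tr(\gamma\bar y)). \]

\begin{lem}\label{type}
An irreducible smooth representation of $GL_m(K)$ whose restriction to $H_n$ contains $\theta_n$ is supercuspidal.
\end{lem}

\begin{proof}
If not, it embeds in a representation induced from a proper standard parabolic subgroup $P$, with unipotent radical $1+\gn$. Let $\phi\ne0$ be a $\theta_n$-eigenvector in the induced representation. By the Iwasawa decomposition, $\phi(g)\ne0$ for some $g\in GL_m(\cO_K)$. As $\phi$ is left invariant under $1+\gn$, the character $\theta_n$ is trivial on $1+\varpi^ng^{-1}\gn(\cO_K)g$. So $\bar g\gamma\bar g^{-1}$ is orthogonal to $\gn(k)$ under the trace form, that is, it lies in the Lie algebra of $P$. Then $\gamma$ preserves a non-zero proper subspace of $k^m$, a contradiction.
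\end{proof}

\begin{proof}[Proof of Theorem \ref{ss}]
\emph{Passage to a unitary group.} Apply Lemma \ref{bc}(1) as follows. At each place $y$ of $F^+$ which divides $l$, or above which $F/F^+$ or $\Pi$ ramifies, let $L_y$ be a completion of $F$ above $y$. At one further place take an extension of degree $4$. This base change does not alter $F_v$. Its degree is divisible by $4$, while its local degrees above $l$ are at most $2$. So we may assume that:
\begin{itemize}
\item $4$ divides $[F^+:\Q]$, and $F/F^+$ is unramified at all finite places;
\item the places above $l$, and those at which $\Pi$ ramifies, are split;
\item there is a place $u|l$ of $F$ with $u\ne v,v^c$.
\end{itemize}
There is then a unitary group $G/F^+$ with $G\times_{F^+}F\cong GL_m$ which is compact at infinity and quasi-split at all finite places. For a split place $w$ of $F$ we identify $G(F^+_{w|_{F^+}})$ with $GL_m(F_w)$, and we use $w$ to index this factor of $G(\A_{F^+})$. We use two results of Labesse \cite[Th\'eor\`eme 5.4 and Corollaire 5.3]{Lab}.
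\begin{itemize}
\item $\Pi$ is the base change of an automorphic representation $\pi_0$ of $G(\A_{F^+})$.
\item Every automorphic representation $\pi$ of $G(\A_{F^+})$ has a base change to $GL_m(\A_F)$, which is an isobaric sum of conjugate self-dual discrete representations.
\end{itemize}
Here the base change of $\pi$ has component $\pi_w$ at each split place $w$, and its weight is given by the highest weight of $\pi_\infty^\vee$. If $\pi_u$ is supercuspidal, the base change must be cuspidal, and so is RACSDC.

Let $X=G(F^+)\backslash G(\A_{F^+}^\infty)$, a compact space. For an irreducible algebraic $\Qlbar$-representation $\xi$ of $G(F^+\otimes\Q_l)$, let $\cC(\xi)$ be the space of continuous functions $X\to\xi$. The group $G(\A_{F^+}^\infty)$ acts on it by $(g\phi)(x)=g_l\phi(xg)$. The subspace $\cA(\xi)$ of smooth vectors is the usual space of algebraic automorphic forms. Via $\imath$, it is the direct sum, with multiplicities, of the $\pi^\infty$ for automorphic $\pi$ with $\pi_\infty\cong(\imath\xi)^\vee$ (see \cite[Proposition 3.3.2]{CHT}). We fix such decompositions.

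Write the representation $\xi$ belonging to $\pi_0$ as $W\otimes W_u$, where $W_u$ is a representation of $GL_m(F_u)$, and $W$ is a representation of the other factors of $G(F^+\otimes\Q_l)$. Choose a compact open subgroup $U=\prod U_y$ of $G(\A_{F^+}^{\infty,u})$ which fixes a non-zero vector of $\pi_0^\infty\subset\cA(W\otimes W_u)$. Put
\[ \cC=\cC(W)^U. \]
Fix a $U$-invariant ultrametric norm on $W$, and give $\cC$ the supremum norm.

A linear form on $W_u$ induces a $G(\A_{F^+}^{\infty,u})$-equivariant map $\cA(W\otimes W_u)\to\cC(W)$. For a suitable linear form, our vector of $\pi_0^\infty$ has a non-zero image $\phi_0\in\cC$.

Next let $\Std=\Qlbar^{\,m}$ be the standard representation of $GL_m(F_u)$, through one embedding $F_u\hookrightarrow\Qlbar$, and let $e_1$ be its first basis vector. The first coordinate on $\Std$ likewise induces a map $\cA(W\otimes\Std)^U\to\cC$. Call an element of $\cC$ \emph{good} if it is the image of a $U$-fixed vector in a summand $\pi^\infty$ with $\pi_u$ supercuspidal. The base change of such a $\pi$ is RACSDC. Its weight is Shin-regular, having a component $(1,0,\dots,0)$, and agrees with the weight of $\Pi$ at the embeddings which induce $v$.

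\medskip
\emph{The good elements span a dense subspace of $\cC$.} Take $K=F_u$ in Lemma \ref{type}, and put $\delta=\max(|\varpi|,|\zeta_l-1|)<1$, where $\zeta_l$ is a primitive $l$-th root of unity. By iteration it suffices, given $0\ne\phi\in\cC$, to find a sum $\phi'$ of good elements with $\|\phi-\phi'\|\le\delta\|\phi\|$.

Choose $n$ so large that $H_n$ is torsion-free and that $\|\phi(xh)-\phi(x)\|\le\delta\|\phi\|$ for all $x\in X$ and $h\in H_n$. The group $U\times H_n$ has finitely many orbits on $X$, with representatives $x_j$, say. It acts freely: each $G(F^+)\cap x_j(U\times H_n)x_j^{-1}$ is finite, and embeds in a conjugate of $H_n$. So we may define $\Phi:X\to W\otimes\Std$ by
\[ \Phi(x_jgh)=\theta_n(h)\,\phi(x_jg)\otimes h^{-1}e_1\qquad(g\in U,\ h\in H_n). \]
Then $\Phi$ is fixed by $U$, and $H_n$ acts on it by $\theta_n$. So it lies in $\cA(W\otimes\Std)$, and its components in the summands $\pi^\infty$ have the same two properties. By Lemma \ref{type}, its image $\phi'\in\cC$ is a sum of good elements. Finally
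\[ \phi'(x_jgh)=\theta_n(h)(h^{-1})_{11}\,\phi(x_jg),\qquad|\theta_n(h)(h^{-1})_{11}-1|\le\delta, \]
so that $\|\phi-\phi'\|\le\delta\|\phi\|$.

\medskip
\emph{Hecke operators.} A double coset of $U$ acts on $\cC$ as a finite sum of group elements. It is therefore a bounded operator, and has norm at most $1$ if it is supported away from $l$. For almost all split places $w\nmid l$ we have $U_w=GL_m(\cO_{F_w})$. For these $w$, let $T_w$ be the double coset of $\mathrm{diag}(\varpi_w,1,\dots,1)$. It acts on the spherical vector of an unramified $\pi_w$ by $\tr(\Frob_w|\rec^T(\pi_w))$.

Fix $\sigma\in W_{F_v}$ of positive degree. The function $\pi_v\mapsto\tr(\sigma|\rec^T(\pi_v))$ depends only on the supercuspidal support of $\pi_v$, and is a regular function of the unramified twists of that support. So it is given by an element of the Bernstein centre \cite{Ber} (cf.\ \cite[Proposition 3.11]{Che}). Multiplying by the idempotent of $U_v$, we obtain a finite linear combination of double cosets of $U_v$ which acts on $\pi_v^{U_v}$ by this trace, for every irreducible $\pi_v$. Via $\imath$ it defines a bounded operator $Z$ on $\cC$.

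The irreducible $\pi_v$ with $\pi_v^{U_v}\ne0$ lie in finitely many Bernstein components \cite{Ber}. So there is an open subgroup $J\subset I_{F_v}$ which acts trivially on $\rec^T(\pi_v)$ for all of them, and also on $\WD(r_{l,\imath}(\Pi)|_{G_{F_v}})$. Let $K'/F_v$ be given by Lemma \ref{weil}(2) for $\sigma$ and $J$. Let $C$ be the constant of Proposition \ref{bound} for $K'$ and an interval containing the Hodge--Tate numbers of $r_{l,\imath}(\Pi)$. Lastly, fix a bounded linear form $\ev$ on $\cC$ with $\ev(\phi_0)=1$, by evaluating at a suitable point of $X$ and applying a linear form on $W$.

\medskip
\emph{Conclusion.} Let $\varepsilon>0$; none of the preceding choices depends on it. By density there are good elements $\phi_1,\dots,\phi_s$ such that $\phi=\phi_0+\phi_1+\dots+\phi_s$ has norm at most $\varepsilon$. Let $\Pi_1,\dots,\Pi_s$ be the corresponding RACSDC representations, and let $\Pi_0=\Pi$. For $0\le i\le s$ put $r_i=r_{l,\imath}(\Pi_i)$ and
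\[ b_i=\ev(\phi_i),\qquad z_i=\imath^{-1}\tr(\sigma|\rec^T(\Pi_{i,v})),\qquad t_i=\tr(\sigma|\WD(r_i|_{G_{F_v}})). \]
Since $Z\phi_i=z_i\phi_i$, we have
\begin{equation}\label{aut}
\Bigl|\sum_{i=0}^sb_iz_i\Bigr|=|\ev(Z\phi)|\le\|Z\|\,\|\ev\|\,\varepsilon.
\end{equation}
In the same way, for almost all split places $w$,
\[ \Bigl|\sum_{i=0}^sb_i\tr r_i(\Frob_w)\Bigr|=|\ev(T_w\phi)|\le\|\ev\|\,\varepsilon. \]
The split places of $F$ have density one. By the Chebotarev density theorem, the last bound therefore holds with any $g\in G_F$ in place of $\Frob_w$.

Theorem \ref{sc} applies to $\Pi_i$ for $i\ge1$. It shows that $t_i=z_i$, and that $J$ acts trivially on $\WD(r_i|_{G_{F_v}})$. For $i=0$ the latter holds by the choice of $J$. Hence all the $r_i|_{G_{K'}}$ are semistable, and by Theorem \ref{exist}(2) they all have the same Hodge--Tate numbers. As $\sigma$ lifts $\Frob_{K'}$, Proposition \ref{bound} gives
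\begin{equation}\label{gal}
\Bigl|\sum_{i=0}^sb_it_i\Bigr|\le C\,\|\ev\|\,\varepsilon.
\end{equation}
The sums in \eqref{aut} and \eqref{gal} differ only in the term $i=0$, and $b_0=1$. So
\[ |t_0-z_0|\le\max(C,\|Z\|)\,\|\ev\|\,\varepsilon. \]
Since $\varepsilon$ was arbitrary, $t_0=z_0$. This holds for every $\sigma$ of positive degree, and Lemma \ref{weil}(1) completes the proof.
\end{proof}

\end{document}
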